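\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\nc\newcommand
\nc\ben{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]}
\nc\een{\end{enumerate}}
\nc\I{\mathcal I}\nc\C{\mathcal C}\nc\G{\mathcal G}\nc\K{\mathcal K}
\nc\Sy{\mathcal S}\nc\br{{\bf r}}\nc\lam\lambda\nc\ve\varepsilon
\nc\ol\overline\nc\sm\setminus\nc\la\langle\nc\ra\rangle
\nc\Mpres[2]{\textup{\textsf{Mon}}\la #1:#2\ra}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rel}{rel}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
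\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Minimal presentations for wreath products involving\\ ideals of symmetric inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clark and East gave a presentation for the wreath product $M\wr\Sing(\I_n)$ of a monoid $M$ with the singular ideal of the symmetric inverse monoid; its number of relations grows like $n^4$. We give presentations for $M\wr\I(n,r)$, where $\I(n,r)$ is any proper non-zero ideal of $\I_n$. Our numbers of generators and relations are best possible in terms of the size of a presentation for $M$. For finitely presented $M$, the least number of relations is $\binom{N+1}2+O_M(1)$, where $N=\binom nr$. We find it exactly when $M$ has balanced relations, and in many cases when $M$ is a group. In particular, $\Sing(\I_n)$ needs exactly $\binom{n+1}2+2$ relations for $n\geq4$.
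\end{abstract}

\tableofcontents

\section{Introduction}

The classical transformation monoids have short presentations, largely because one relation can be conjugated into many by the symmetric group. A proper ideal contains no permutations, and its presentations are correspondingly larger and harder to find. Most work so far concerns the singular ideal, which consists of all the non-units; see for example \cite{East2006,East2015,FADEG,CDEGZ}.

The proper non-zero ideals of the symmetric inverse monoid $\I_n$ are the sets $\I(n,r)$ of partial permutations of rank at most $r$, for $1\leq r<n$. East found two presentations for the largest of these, $\Sing(\I_n)=\I(n,n-1)$, in \cite{East2006,East2015}. Minimal generating sets for the ideals were studied by Gomes and Howie \cite{GH} and Garba \cite{Garba}. More recently, Ru\v skuc and Yayi \cite{RY} showed that a presentation for $\I(n,r)$ must reach down to rank $\max\{0,2r-n\}$, and that the multiplication table restricted to this rank and above is a presentation. For $\I_n$ itself, with $n\geq4$, Aird, Mitchell and Whyte \cite{AMW} proved that exactly three relations must be added to those of the symmetric group $\Sy_n$. We know of no earlier determination of the least number of relations for $\Sing(\I_n)$, or for the family $\I(n,r)$.

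Clark and East \cite{CE} showed how to turn a presentation $\Mpres XR$ for a monoid $M$ into one for $M\wr\Sing(\I_n)$. With $d=|X|$, their presentation has $n^2+dn(n-1)$ generators and on the order of $n^4$ relations, which include $n(n-1)$ copies of $R$. Here we extend their theorem to all the ideals $\I(n,r)$, and reduce the size of the presentation as far as it can be reduced in general. Write $N=\binom nr$.
\begin{itemize}
\item For all $1\leq r<n$ we construct a presentation for $M\wr\I(n,r)$ with at most $N+d+1$ generators, and with $\binom{N+1}2+|R|+O(d^2+1)$ relations. In the singular case, for $n\geq5$ and $d\geq1$, there are
\[
n+d+1\ \text{ generators}\qquad\text{and}\qquad \binom{n+1}2+|R|+\frac{d(d+9)}2+1\ \text{ relations.}
\]
\item For all $n$, $r$ and $d$, both numbers are exactly minimal if $R$ is irredundant and each relation only rearranges letters. This covers trivial, free, free commutative, trace and plactic monoids. For no monoid $M$ do fewer than $\binom{N+1}2$ relations suffice.
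\item If $M$ is a finitely presented group, $n$ is large and $r\leq n-2$, then the least number of relations exceeds the least number of generators by exactly $\binom N2$. For finite groups we also settle the case $r=n-1$, where an extra term appears.
\end{itemize}

Section \ref{sec:pre} fixes notation and records the results we quote. Section \ref{sec:C} treats the elements of rank $r$, which form a category $\C$. Section \ref{sec:U} concerns the semigroup $U$ freely generated by this category. There we reduce the problem to relations of rank $r-1$, and find matching upper and lower bounds for the number of these. The main results, Theorems \ref{thm:main} and \ref{thm:group}, are assembled in Section \ref{sec:W}.

\section{Preliminaries}\label{sec:pre}

We describe the wreath products in Subsection \ref{ss:wr}, and collect what we need about presentations in Subsection \ref{ss:pres}. Maps are composed from left to right.

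\subsection{Wreath products and ideals}\label{ss:wr}

Fix a monoid $M$ and integers $1\leq r<n$. An element of $M\wr\I_n$ is a partial permutation $\alpha$ of $\{1,\ldots,n\}$, with a label from $M$ on each \emph{strand} $i\to i\alpha$. To form a product we compose the partial permutations, and multiply the labels along each surviving strand. Domain, image and rank refer to $\alpha$. An element is \emph{plain} if all its labels are $1$, and $e_A$ denotes the plain identity map on $A$. We write $\br=\{1,\ldots,r\}$, and
\[
W=M\wr\I(n,r),\qquad N=\binom nr,\qquad f=\binom n{r-1}(n-r),\qquad h=\binom n{r-1}\binom{n-r}2.
\]
So $W$ consists of the elements of rank at most $r$, and $h=0$ if and only if $r=n-1$. The \emph{distance} between $r$-sets $A$ and $B$ is $|A\sm B|$, and they are \emph{adjacent} if this is $1$. The number of unordered adjacent pairs is $\binom n{r-1}\binom{n-r+1}2=f+h$.

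The elements of rank $r$ are the arrows $g:\dom(g)\to\im(g)$ of a category $\C$, whose objects are the $N$ subsets of size $r$. The plain arrows form a connected groupoid $\G$. The set $\C$ generates $W$. Indeed, each element of $W$ has the form $e_Cg$ with $g\in\C$ and $|C|\leq r$, and $e_C$ is the product of the $e_A$ over all $r$-sets $A\supseteq C$.

The endomorphism monoid of $\C$ at $\br$ is $H=M\wr\Sy_r$. For $m\in M$, let $m^{(i)}\in H$ be the identity map of $\br$ with label $m$ on strand $i$ and $1$ elsewhere. The elements of $H$ fixing the point $r$ form a submonoid
\[
K\cong(M\wr\Sy_{r-1})\times M.
\]

\subsection{Presentations}\label{ss:pres}

For a semigroup $S$, let $\gen(S)$ and $\rel(S)$ be the least numbers of generators and of relations in a semigroup presentation for $S$. Put $\gamma_k=\gen(\Sy_k)$, so that $\gamma_k=1$ for $0\leq k\leq2$, and $\gamma_k=2$ for $k\geq3$. A \emph{derivation} is a sequence of steps, each replacing a factor that is one side of a relation by the other side.

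A \emph{path presentation} for $\C$ consists of a digraph $Y$ on the objects, whose edges represent arrows, and a set $Q$ of relations between parallel non-empty paths, such that $\C$ is the set of \emph{non-empty} paths modulo $Q$. We write
\[
\tau=\text{the least number of relations in a path presentation for $\C$.}
\]
In either kind of presentation, redundant generators can be removed without increasing the number of relations: adjoin expressions for them in the remaining generators, and use these to eliminate them.

\begin{lemma}\label{lem:YQ}
If the edges of a path presentation $\la Y:Q\ra$ represent distinct arrows, then $|Q|\geq|Y|$.
\end{lemma}

\begin{proof}
Each edge is equal in $\C$ to a longer path, so it is a side of some non-trivial relation. The other side of that relation cannot be an edge.
\end{proof}

From now on we fix a monoid presentation $\Mpres XR$ for $M$, and use the same symbol for a letter and the element it represents. When $X$ is finite we put
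\[
d=|X|,\qquad d'=\begin{cases}0&\text{if $r=1$,}\\ d&\text{if $r\geq2$,}\end{cases}\qquad \delta=\max\big\{\lceil d/2\rceil,\ d-h,\ 1-h\big\}.
\]
We call $R$ \emph{irredundant} if none of its members follows from the others, and \emph{balanced} if each letter occurs equally often on the two sides of each relation. In the balanced case each element of $M$ has a \emph{content}, namely its multiset of letters, and only $1$ has empty content. The content of an element of $W$ is the sum of the contents of its labels, and its \emph{length} is the size of its content.

\begin{lemma}\label{lem:bal}
If $R$ is balanced and irredundant, then every set of defining relations for $M$ over $X$ has at least $|R|$ members.
\end{lemma}

\begin{proof}
For $m\in M$, let $V_m$ be the set of words representing $m$, modulo all the relations of smaller length that hold in $M$. By induction on length, a set of relations holding in $M$ defines $M$ if and only if, for each $m$, those representing $m$ form a connected graph on $V_m$. For an irredundant set, each of these graphs is a tree.
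\end{proof}

We use the following weak form of the presentation in \cite[Subsection 3.2]{CE}.

\begin{theorem}[Clark and East]\label{thm:CE}
The monoid $M\wr\I_r$ is generated by the transpositions $s_i=(i,i+1)$, the idempotents $\ve_i=e_{\br\sm\{i\}}$, and the $x^{(i)}$ with $x\in X$. It is defined by relations whose sides have rank at least $r-1$, together with $\ve_i\ve_j=\ve_j\ve_i$ and $\ve_i\ve_{i+1}s_i=\ve_i\ve_{i+1}$.
\end{theorem}

We also need Moore's presentation \cite{Moore} for $\Sy_r$, with $r\geq4$:
\[
\Mpres{s,c}{s^2=c^r=(cs)^{r-1}=(sc^{r-1}sc)^3=(sc^{r-j}sc^j)^2=1\quad(2\leq j\leq r-2)}.
\]
The relators for $j$ and $r-j$ are cyclic conjugates, so only those with $j\leq r/2$ are needed. Including the obvious cases $r\leq3$, we see that
\begin{equation}\label{eq:Moore}
\text{$\Sy_r$ has a monoid presentation with $\gamma_r$ generators and at most $\min\{r+1,\,3+r/2\}$ relations.}
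\end{equation}

\section{\boldmath The category $\C$}\label{sec:C}

In this section we find minimal path presentations for $\C$. We start with the case that $M$ is a group, since the result for the trivial group is needed for general $M$.

\subsection[Presentation for $\C$ over a group]{\boldmath Presentation for $\C$ over a group}

The next proof adapts to groupoids the methods used in \cite{CRRT,CMR} for defining groups by semigroup presentations. Invertibility is forced by the first and last letters of the relations, and a positive relator removes the need for inverses.

\begin{prop}\label{prop:gpd}
Suppose $M$ is a finitely presented group.
\ben
\item Every generating set for $\C$ has at least $N-1+\gen(H)$ elements.
\item If $H$ has a monoid presentation with $k\geq1$ generators and $t$ relations, then $\C$ has a path presentation with $N-1+k$ generators and $\max\{N-1+k,\,t\}$ relations.
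\item $\tau$ is the minimum of $\max\{N-1+k,\,t\}$ over all such presentations for $H$.
\een
\end{prop}

\begin{proof}
Let $\la Y:Q\ra$ be a path presentation for $\C$. The digraph $Y$ is strongly connected, so $|Y|\geq N$. Choose an undirected spanning tree, delete its edges from $Y$ and from the words in $Q$, and let $P$ be the monoid with the resulting presentation. The natural map $\C\to P$ preserves composition. It sends each $e_A$ to $1$, as $e_A$ is a left or right identity for a tree edge. So $P$ is obtained from the groupoid $\C$ by collapsing a spanning tree, and hence $P\cong H$. Thus $H$ has a monoid presentation with $|Y|-N+1\geq1$ generators and $|Q|$ relations. A non-empty set that generates a group as a monoid also generates it as a semigroup, so (i) follows. By Lemma \ref{lem:YQ} we also obtain the lower bound in (iii). It remains to prove (ii).

Let the generators of $H$ be $a_1,\ldots,a_k$. We first convert the $t$ relations into $t$ group relators, one of which is a positive word $E$ involving every $a_i$. Start with $E$ empty, and let $Z$ be the set of letters in $E$. Suppose some $a_i\notin Z$. The empty word is equal in $H$ to a positive word containing $a_i$, so some original relation $u=v$ has $u\in Z^*$ and $v\notin Z^*$. Modulo $E$, the inverse of $u$ is a positive word $u'\in Z^*$. We may therefore replace $u=v$ by the relator $vu'E$, which becomes the new $E$. This enlarges $Z$, and no relation is used twice, so the process ends as required. Modulo the final $E$, every element of the free group on the $a_i$ is a positive word.

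List the objects as $A_1=\br,A_2,\ldots,A_N$. Let $Y$ consist of the loops $a_2,\ldots,a_k$ at $A_1$, and arrows $c_i:A_i\to A_{i+1}$ (with $A_{N+1}=A_1$) such that $c_1\cdots c_N=a_1$. Positive words in the $a_i$ are thereby loops in $Y$. For a path $w$, let $\omega(w)$ be the word obtained by deleting $c_2,\ldots,c_N$ and renaming $c_1$ as $a_1$. Define two permutations of $Y$ by the cycles
\[
\alpha=(c_1,a_2,\ldots,a_k)\qquad\text{and}\qquad\beta=(c_N,a_2,\ldots,a_k).
\]
For each $y\in Y$ we impose a relation $y=w_y$, where $w_y$ is a path of length at least $2$, with first edge $y\alpha$ and last edge $y\beta$.
\begin{itemize}
\item For $y=c_N$, take $w_y=c_NE'$, where $E'$ is a cyclic conjugate of $E$, ending in $a_2$ if $k\geq2$.
\item To each other $y$ assign a different relator other than $E$, or the empty relator once these run out. Choose paths $w'$ ending at $A_1$ and $w''$ starting at $A_1$, with first edge $y\alpha$ and last edge $y\beta$ respectively. Take $w_y=w'vw''$, where the positive word $v$ is chosen so that $\omega(w_y)\omega(y)^{-1}$ equals the assigned relator modulo $E$.
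\end{itemize}
For each relator left over, choose a positive word $v$ equal to it modulo $E$, and impose $c_N=c_Nv$. This gives $\max\{N-1+k,t\}$ relations, all holding in $\C$.

Working modulo these relations, write $u\leq v$ if $u=v$ or $u=vw$ for some path $w$, and write $u\equiv v$ if $u\leq v\leq u$. Both are preserved by left multiplication. Since $y\leq y\alpha$, edges with a common source are $\equiv$-related. If $y'$ is the second edge of $w_y$, then $y\leq(y\alpha)y'\leq y\alpha\equiv y$. Hence each edge $x$ satisfies $x\equiv xy'$ for one edge $y'$, and so for every edge $y'$ that can follow it. By induction, all paths with a common source are $\equiv$-related. The dual statement holds for targets. It follows that the loops at each vertex form a group, whose identity is an identity for all paths starting or ending there. So the presentation defines a connected groupoid. Its vertex group is defined by the images under $\omega$ of the relations, and is therefore $H$. Thus the groupoid is $\C$.
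\end{proof}

Take $M=\{1\}$, and use \eqref{eq:Moore} and $N\geq r+1$. We find that $\G$ has a path presentation $\la Y_\G:Q_\G\ra$ with
\begin{equation}\label{eq:G}
|Y_\G|=|Q_\G|=N-1+\gamma_r,
\end{equation}
and that both numbers are minimal.

\subsection[Presentation for $\C$ over a monoid]{\boldmath Presentation for $\C$ over a monoid}

Now let $M$ be arbitrary. We represent each plain arrow by a fixed non-empty path in $Y_\G$. Let $Y_\C=Y_\G\cup X$, where $x\in X$ is a loop at $\br$ representing $x^{(r)}$. Fix a generating set $\Pi$ for $\Sy_{r-1}\leq H$ of size $\gamma_{r-1}$. Let $Q_\C$ consist of $Q_\G$, the relations $R$ (with $e_\br$ in place of the empty word), and
\begin{align}
\label{C1} x&=\pi x\pi^{-1}&&\text{for $x\in X$ and $\pi\in\Pi$,}\\
\label{C2} xs_{r-1}ys_{r-1}&=s_{r-1}ys_{r-1}x&&\text{if $r\geq2$, once for each $\{x,y\}\subseteq X$, allowing $x=y$.}
\end{align}
For finite $X$ and $R$ we have
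\begin{equation}\label{eq:Ccount}
|Y_\C|=N-1+\gamma_r+d\qquad\text{and}\qquad|Q_\C|=N-1+\gamma_r+\gamma_{r-1}d+|R|+\tbinom{d'+1}2.
\end{equation}

\begin{prop}\label{prop:C}
The category $\C$ has path presentation $\la Y_\C:Q_\C\ra$, and $\tau\geq N-1+\gamma_r$. If $\Mpres XR$ is finite, balanced and irredundant, then both numbers in \eqref{eq:Ccount} are minimal.
\end{prop}

\begin{proof}
By \eqref{C1}, $e_\br$ is an identity for each $x$, and $x$ commutes with $\Sy_{r-1}$. So $\pi^{-1}x\pi$, for $\pi\in\Sy_r$, depends only on $i=r\pi$, and we may call it $x^{(i)}$. Conjugating \eqref{C2} shows that $x^{(i)}$ commutes with $y^{(j)}$ for $i\neq j$. Fix a plain arrow $g_A:A\to\br$ for each object $A$. Any path from $A$ can now be rewritten as $g_Aw_1^{(1)}\cdots w_r^{(r)}g$, with $w_i\in X^*$ and $g\in\G$. The arrow it represents determines $g$, and determines each $w_i$ modulo $R$. This proves the first assertion. Erasing labels from a generating set for $\C$ gives one for $\G$, so the second follows from Lemma \ref{lem:YQ}.

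Now assume the extra hypotheses, and consider any path presentation for $\C$. Content is additive on $\C$. So the plain generators generate $\G$, and for each $x\in X$ there is a generator $y_x$ of content $x$. This shows that $|Y_\C|$ is minimal. The generators just named already generate $\C$, so we may assume there are no others. We find four disjoint families of relations.

\smallskip\noindent\emph{Empty content.} These relations define $\G$, so there are at least $N-1+\gamma_r$ of them by \eqref{eq:G}.

\smallskip\noindent\emph{Content $x$.} There is at least one, since $y_x$ equals a longer path. Suppose there is only one, say $u_1y_xv_1=u_2y_xv_2$. In a derivation starting from $y_x$, the plain arrow represented by the prefix before $y_x$ then stays in the cyclic group generated by $u_1^{-1}u_2$. (Empty paths represent identities here.) But for each permutation $\pi$ of $\dom(y_x)$ fixing the labelled point, we have $y_x=\pi y_x\pi'$ for some plain $\pi'$. So $\Sy_{r-1}$ is cyclic. In all cases, then, there are at least $\gamma_{r-1}$ relations of content $x$.

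\smallskip\noindent\emph{Length at least $2$, with all labels on one strand.} Replacing each $y_x$ by $x$ and deleting the plain edges turns these into relations over $X$ that hold in $M$. Any word $w\in X^*$ arises in this way from a path representing $w^{(r)}$. A derivation between two such paths uses only relations with at most one labelled strand, and those of length at most $1$ do not change the word. So the new relations define $M$, and there are at least $|R|$ of them by Lemma \ref{lem:bal}.

\smallskip\noindent\emph{Length $2$, with labels on two strands.} Let $r\geq2$ and $x,y\in X$. A path representing $x^{(1)}y^{(2)}$ may label either of the two strands first. A step of a derivation can change this order only if its relation involves both labels. This gives a relation for each $\{x,y\}$, and so $\binom{d'+1}2$ in all.
\end{proof}

\section{\boldmath The semigroup $U$}\label{sec:U}

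Let $U$ be the set of all sequences $u=(g_0,\ldots,g_k)$, with $k\geq0$, of arrows of $\C$ such that $\im(g_{i-1})\neq\dom(g_i)$ for $1\leq i\leq k$. We multiply by concatenating, and then composing the two middle arrows if they are composable in $\C$. Then $U$ is a semigroup containing $\C$. Every composition-preserving map from $\C$ to a semigroup extends uniquely to $U$, so any path presentation for $\C$, read as a semigroup presentation, defines $U$.

We call the $g_i$ the \emph{blocks} of $u$, and the pairs $(\im(g_{i-1}),\dom(g_i))$ its \emph{breaks}. Its \emph{source} and \emph{target} are $\dom(g_0)$ and $\im(g_k)$. Its \emph{value} $\ol u$ is the product $g_0\cdots g_k$ in $W$, and its rank is that of $\ol u$. In this section, products of arrows are taken in $U$.

An element has rank less than $r$ precisely when it has a break. A \emph{valid relation} is a pair $(u,v)$ of such elements with $\ol u=\ol v$. A set of valid relations of rank $r-1$ is \emph{complete} if it implies all valid relations of rank $r-1$, and we write
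\[
\sigma=\text{the least size of a complete set.}
\]

\subsection[Reduction to rank $r-1$]{\boldmath Reduction to rank $r-1$}

The next lemma is a counting version of the obstruction in \cite[Section 4]{RY}.

\begin{lemma}\label{lem:side}
Let $A\neq B$ be $r$-sets. If a set of valid relations implies $e_Ae_B=e_Be_A$, then one of its relations has a side that is a factor of $e_Ae_B$. The only break of this side is $(A,B)$, and its rank is $|A\cap B|$.
\end{lemma}

\begin{proof}
Since $e_Ae_B\neq e_Be_A$ in $U$, some side is a factor of $e_Ae_B$. It has a break, and every break of a factor is a break of the product.
\end{proof}

For each unordered pair of $r$-sets at distance at least $2$, choose an ordering $(A,B)$, and an $r$-set $A'\supseteq A\cap B$ adjacent to $A$. Choose plain arrows $g:A'\to B$ and $g':A\to B$ fixing $A\cap B$ pointwise. Let $\Omega$ be the set of the resulting valid relations
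\begin{equation}\label{eq:Om}
e_Ae_B=gg'.
\end{equation}
So $|\Omega|=\binom N2-f-h$. We regard relations in $U$ as relations between words by choosing a path for each block.

\begin{theorem}\label{thm:red}
If $\la Y:Q\ra$ is a path presentation for $\C$, and $\Sigma$ is complete, then $W$ has semigroup presentation $\la Y:Q\cup\Sigma\cup\Omega\ra$. Moreover, $\gen(W)$ is the least size of a generating set for $\C$, and
\[
\rel(W)=\tau+\sigma+\tbinom N2-f-h.
\]
\end{theorem}

\begin{proof}
Let $\sim$ be the congruence on $U$ generated by $\Sigma\cup\Omega$. Elements with a common value of rank at least $r-1$ are $\sim$-related, and we must extend this to all ranks.

\begin{lemma}\label{lem:adj}
Each element of $U$ is $\sim$-related to one with the same source and target, all of whose breaks are adjacent pairs.
\end{lemma}

\begin{proof}
Keep the notation of \eqref{eq:Om}. The element $e_Ag$ has rank $r-1$, and the image $D$ of its value satisfies $A\cap B\subseteq D\subset B$. Obtain $B'$ by adding a point of $A\sm B$ to $D$. Then $e_Ag\sim e_Age_{B'}$, and so
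\[
e_Ae_B\sim e_Agg'\sim e_Age_{B'}g'\qquad\text{and}\qquad e_Be_A=g^{-1}(gg')g'^{-1}\sim g^{-1}e_Age_{B'}e_A.
\]
The breaks on the right are among $(A,A')$, $(A',A)$, $(B,B')$ and $(B',A)$. All have smaller distance than $(A,B)$, and sources and targets are unchanged. The lemma follows by induction on distance.
\end{proof}

\begin{lemma}\label{lem:same}
Elements of $U$ with the same source, target and value are $\sim$-related.
\end{lemma}

\begin{proof}
Send each generator in Theorem \ref{thm:CE} to the unique $\sim$-class with that value. We claim that this defines a monoid morphism $\theta:M\wr\I_r\to e_\br(U/{\sim})e_\br$. Only the two relations written out in that theorem need checking. Put $A_i=(\br\sm\{i\})\cup\{r+1\}$. The sets $\br,A_1,\ldots,A_r$ are pairwise adjacent, so their idempotents commute modulo $\sim$. As $\ve_i$ maps to $e_\br e_{A_i}$, the first relation follows. For the second, let $j=i+1$ and $\zeta=e_\br e_{A_i}e_{A_j}$. Let $g:A_j\to A_i$ be the plain arrow sending $i$ to $j$ and fixing the other points. Using only relations of rank $r-1$, we have
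\[
\zeta s_i\sim\zeta e_{A_j}s_i\sim\zeta e_\br g\sim\zeta e_{A_i}g\sim\zeta e_{A_i}e_{A_j}\sim\zeta.
\]
This proves the claim, and clearly $w\theta$ has value $w$.

Fix plain arrows $g_A:A\to\br$, and let $u$ have source $A$ and target $B$. By Lemma \ref{lem:adj}, $g_A^{-1}ug_B$ is $\sim$-related to a product of elements of $H$ and elements $g_D^{-1}g_{D'}$ with $D,D'$ adjacent. Each factor has rank at least $r-1$ and value in $M\wr\I_r$, so its class lies in the image of $\theta$. Hence so does the class of $g_A^{-1}ug_B$, which is therefore determined by its value. Multiplying by $g_A$ and $g_B^{-1}$ recovers $u$.
\end{proof}

Now suppose $u$ has source $A$, and that $A'\supseteq\dom(\ol u)$ is adjacent to $A$. By Lemma \ref{lem:same},
\[
u\sim e_Ae_{A'}u\sim e_{A'}e_Au=e_{A'}u,
\]
and the last element has source $A'$. Repeating this, we can change the source to any $r$-set containing $\dom(\ol u)$, and dually for the target. By Lemma \ref{lem:same} again, elements with the same value are $\sim$-related. This proves the first assertion.

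Conversely, consider any presentation for $W$. The words of rank $r$ are precisely the paths in the generators of rank $r$. So these generators generate $\C$, and hence $W$, and we may assume there are no others. A derivation between words of rank $k$ uses only relations of rank at least $k$. Therefore the relations of rank $r$ form a path presentation for $\C$, and those of rank $r-1$ give a complete set. By Lemma \ref{lem:side}, the relations of smaller rank have at least $2|\Omega|$ sides.
\end{proof}

\subsection[Lower bounds in rank $r-1$]{\boldmath Lower bounds in rank $r-1$}

A \emph{flag} is a pair $(C,A)$ with $C\subset A$, $|C|=r-1$ and $|A|=r$. Flags with the same $C$ are \emph{parallel}; there are $\binom n{r-1}$ parallel classes, each of size $n-r+1$. Flags are the objects of a category $\K$, with an arrow
\[
(C,g):(C,\dom(g))\to(Cg,\im(g))
\]
for each $g\in\C$ and each $(r-1)$-set $C\subset\dom(g)$. The strand of $g$ that starts outside $C$ is called \emph{dead}. The endomorphism monoids of $\K$ are isomorphic to $K$. If $u\in U$ has rank $r-1$, then its surviving strands make each block an arrow of $\K$, and at each break we pass to a different but parallel flag.

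For a flag $\phi=(C,A)$, let $\lam_\phi:A\to\br$ be the plain arrow that maps $C$ onto $\{1,\ldots,r-1\}$ preserving order. For distinct parallel flags $\phi,\psi$ we define the \emph{link}
\[
p_{\phi\psi}=\lam_\phi^{-1}\lam_\psi\in U.
\]
There are $2(f+h)$ links. Each has one break, and has value $\ve=e_{\{1,\ldots,r-1\}}$.

\begin{lemma}\label{lem:lin}
Let $\Sigma$ be a set of valid relations of rank $r-1$ that implies all such relations with plain value.
\ben
\item Suppose $\mu$ is a morphism from $M$ to the additive group of a finite-dimensional vector space $V$, and that $M\mu$ spans $V$. Then $|\Sigma|\geq f+\dim V$, and at least $\dim V$ relations in $\Sigma$ have a block that is not plain.
\item $|\Sigma|\geq f+\max\{h,1\}$.
\een
\end{lemma}

\begin{proof}
(i). Let $F$ be the vector space, over the same field, with the flags as basis. To an arrow $\phi\to\psi$ of $\K$ whose dead strand has label $m$, assign $(\psi-\phi,m\mu)\in F\oplus V$. This is additive under composition. For $u$ of rank $r-1$, let $\Theta(u)$ be the sum over its blocks. Applying $(u,v)\in\Sigma$ in a derivation of rank $r-1$ changes $\Theta$ by $\pm(\Theta(u)-\Theta(v))$. Let $D$ be the span of these differences, and let $p$ be any link. The relations $\lam_\phi p=\lam_\psi p$ (for parallel $\phi,\psi$) and $m^{(r)}p=p$ follow from $\Sigma$. So $D$ contains all the corresponding vectors $(\psi-\phi,0)$ and $(0,m\mu)$. The former span a space of dimension $f$, and both claims follow.

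(ii). Lemma \ref{lem:side} gives $|\Sigma|\geq f+h$. Suppose that $h=0$ and $|\Sigma|=f$. Then there are $f$ parallel classes, each of size $2$, and by Lemma \ref{lem:side} every side has exactly one break. Given a class $\{(C,A),(C,B)\}$, some step in a derivation of $e_Ae_B=e_Be_A$ changes the source. That step is applied to a prefix, so its relation has sides with different sources, and its value has domain $C$. As there are $f$ sets $C$, every relation in $\Sigma$ has sides with different sources. Dually, it has sides with different targets.

Now use the proof of (i) over $\mathbb F_2$, with $V=0$. Let $\eta$ be a linear form on $F$ taking different values on the two flags of each class. If $u$ starts at the flag $\phi$, ends at the flag $\chi$ and has one break, then $\eta(\Theta(u))=\eta(\phi)+\eta(\chi)+1$. So $\eta$ vanishes on $D$. But $D$ contains $\psi-\phi$ for distinct parallel $\phi,\psi$, a contradiction.
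\end{proof}

In the proof of part (ii) below, first blocks play the role of the leading permutations of \cite{AMW}.

\begin{prop}\label{prop:low}
\ben
\item If $X$ is finite and $R$ is balanced, then $\sigma\geq f+h+\delta+d'$.
\item If $M$ is a finite group and $r=n-1$, then $\sigma\geq f+\max\{\gen(M^{\rm ab}),\lfloor\gen(K)/2\rfloor\}$.
\een
\end{prop}

\begin{proof}
Let $\Sigma$ be complete.

(i). Let $\Sigma_0$ consist of the relations in $\Sigma$ with plain value. A derivation of rank $r-1$ with plain value uses only these. So Lemma \ref{lem:lin} applies to $\Sigma_0$, with $\mu$ the content map into $\mathbb Q^d$, and gives $|\Sigma_0|\geq f+\max\{d,1\}$. All blocks of a factor of $e_Ae_B$ are plain. Thus $\Sigma_0$ has $2(f+h)$ sides with only plain blocks by Lemma \ref{lem:side}, and at least $d$ other sides by Lemma \ref{lem:lin}(i). Hence $|\Sigma_0|\geq f+h+\lceil d/2\rceil$, and altogether $|\Sigma_0|\geq f+h+\delta$.

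Now let $r\geq2$ and $x\in X$, and consider a derivation from $x^{(1)}p$ to $px^{(1)}$, where $p$ is a link. At each stage exactly one block puts a non-identity label on a surviving strand. This is the first block at the start, but not at the end. A relation from $\Sigma_0$ cannot change whether it is the first block, since each of its sides has a break and puts no label on a surviving strand. So some relation in $\Sigma$ has a value of content $x$. This gives $d'$ relations outside $\Sigma_0$.

(ii). If $M^{\rm ab}$ is non-trivial, then $M$ maps onto a vector space of dimension $\gen(M^{\rm ab})$ over a prime field. So Lemma \ref{lem:lin} gives $|\Sigma|\geq f+\gen(M^{\rm ab})$ in all cases.

Here $\K$ is a connected groupoid with $2f$ objects. Let $\K'$ be the subgroupoid generated by the identities and the first blocks of the $2|\Sigma|$ sides. Consider an element $yuy'$ of rank $r-1$, where $u$ is a side and $y,y'$ may be empty. Its first block lies in $\K'$ if and only if $y$ is empty or the first block of $y$ (with the same surviving strands) lies in $\K'$. So this property is preserved in derivations. For any arrow $(C,g)$ of $\K$, let $A'\neq\dom(g)$ and $B'\neq\im(g)$ be the other $r$-sets containing $C$ and $Cg$. Then $e_{A'}g=ge_{B'}$ is valid, and the first block on the left is an identity. Hence $(C,g)\in\K'$, and $\K'=\K$. Collapsing a spanning tree shows that the group $K$ is generated by $2|\Sigma|-(2f-1)$ elements. Thus $|\Sigma|\geq f+\lfloor\gen(K)/2\rfloor$.
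\end{proof}

\subsection[Complete sets in rank $r-1$]{\boldmath Complete sets in rank $r-1$}\label{ss:comp}

We now attain these bounds. Order each parallel class linearly, and list the pairs of consecutive flags in order, class by class, as $(\phi_1,\psi_1),\ldots,(\phi_f,\psi_f)$. Note that $\psi_1=\phi_2$ if $h>0$. Put
\[
p_i=p_{\phi_i\psi_i},\qquad q_i=p_{\psi_i\phi_i},\qquad q=q_1,\qquad z=p_fq_f.
\]
The $2h$ links other than the $p_i$ and $q_i$ are called \emph{spare}. We also put
\[
(\ell_0,\ell_1)=\begin{cases}(p_{\phi_1\psi_2},\,p_{\psi_2\phi_1})&\text{if $h>0$,}\\ (q_1^2,\,p_1^2)&\text{if $h=0$.}\end{cases}
\]
For $u,v\in e_\br Ue_\br$ of value $\ve$, we define valid relations of rank $r-1$ by
\[
[u,v]_i:\quad\lam_{\psi_i}u\lam_{\phi_i}^{-1}=\lam_{\phi_i}v\lam_{\psi_i}^{-1},\qquad\qquad
\la u,v\ra:\quad\lam_{\phi_f}u\lam_{\phi_f}^{-1}=\lam_{\psi_f}v\lam_{\psi_f}^{-1}.
\]
Multiplying on the left by either $\lam^{-1}$ and on the right by either $\lam$, we see that
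\begin{align}
\label{eq:sq} [u,v]_i&\quad\text{implies}\quad u=q_ivq_i,\quad v=p_iup_i,\quad up_i=q_iv,\\
\label{eq:an} \la u,v\ra&\quad\text{implies}\quad u=p_fvq_f,\quad v=q_fup_f,\quad up_f=p_fv,\quad q_fu=vq_f.
\end{align}
Each of our complete sets $\Sigma$ will contain $f+1$ relations of the form
\begin{equation}\label{eq:core}
[p_i,q_{i+1}]_i\quad(1\leq i<f),\qquad[p_f,v_1]_f,\qquad\la bqb^{-1},v_0\ra.
\end{equation}
Here $b$ is a unit of $K$ of finite order, and $v_0,v_1\in e_\br Ue_\br$ have value $\ve$; these will be chosen later. For the rest of the subsection we calculate modulo $\Sigma$, and we write $L$ for the image of the monoid $e_\br Ue_\br$.

For $u,v\in L$, write $u\preceq v$ if $u\in vL\cap Lv$. The equivalence associated to this preorder is Green's relation $\mathcal H$. The preorder is antisymmetric on idempotents, and is preserved under conjugation by units. Consequently,
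\begin{equation}\label{eq:fin}
\text{if $k$ is a unit of finite order, and $u$ is $\preceq$-comparable with $kuk^{-1}$, then $u\mathrel{\mathcal H}kuk^{-1}$.}
\end{equation}

\begin{lemma}\label{lem:core}
Suppose $\Sigma$ is a set of valid relations of rank $r-1$ containing \eqref{eq:core}.
\ben
\item $z$ is an idempotent commuting with $b$, and $q$ lies in the group of units $\Gamma$ of $zLz$. In $\Gamma$ we have $p_i=q_i^{-1}$, $q_{i+1}=q_i^{-3}$, $v_1=p_f^3$ and $v_0=q_f(bqb^{-1})p_f$.
\item For every link $\ell$, the elements $\ell z$ and $z\ell$ are the same power of $q$ in $\Gamma$. Also $\ell_0z=q^2$ and $\ell_1z=q^{-2}$.
\item If $\Sigma$ contains $\la u,v\ra$, then $u,v\in zLz$. If moreover $u$ is a link or equals $z$, then $u=v$ is a power of $q$.
\item If every link equals $z$, if $z$ commutes with $K$, and if $m^{(r)}z=z$ for all $m\in M$, then $\Sigma$ is complete.
\een
\end{lemma}

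\begin{proof}
(i). Write $q'=bqb^{-1}$. By \eqref{eq:an} we have $q'z=p_fv_0q_f=zq'$ and $p_fv_0q_f=q'$. By \eqref{eq:sq} we have $p_i\preceq q_i$ for all $i$, and $q_{i+1}=p_i^3$ for $i<f$. Hence
\[
q=q_1\succeq p_1\succeq q_2\succeq\cdots\succeq p_{f-1}\succeq q_f\succeq z\succeq q',
\]
where for $f=1$ the chain is just $q\succeq z\succeq q'$. By \eqref{eq:fin} these elements are all $\mathcal H$-related. From $z\in q'L$ and $zq'=q'$ we obtain $z^2=z$, so their $\mathcal H$-class is $\Gamma$. The idempotent $bzb^{-1}$ is $\mathcal H$-related to $q'$, and so equals $z$. Next, $p_f=p_fz=p_fq_fq_f^{-1}=q_f^{-1}$. For $i<f$, \eqref{eq:sq} gives $p_i=q_iq_{i+1}q_i=p_i^2q_i$, so $p_i=q_i^{-1}$. The other equations come directly from \eqref{eq:sq} and \eqref{eq:an}.

(ii). By (i), $\lam_{\psi_i}p_i\lam_{\phi_i}^{-1}=\lam_{\phi_i}p_i^3\lam_{\psi_i}^{-1}$ for all $i$. Multiplying on the right by $\lam_{\phi_i}q_i$, or on the left by $q_i\lam_{\psi_i}^{-1}$, gives $\lam_{\psi_i}z=\lam_{\phi_i}p_i$ and $z\lam_{\phi_i}^{-1}=p_i\lam_{\psi_i}^{-1}$. For parallel $\phi,\psi$ it follows that
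\begin{equation}\label{eq:move}
\lam_\psi z=\lam_\phi w\qquad\text{and}\qquad z\lam_\phi^{-1}=w\lam_\psi^{-1},
\end{equation}
where $w\in\Gamma$ is the product of the $p_i$ or $q_i$ leading from $\phi$ to $\psi$. Thus $p_{\phi\psi}z=w=zp_{\phi\psi}$. If $h>0$, then for $\ell_0$ we have $w=p_1p_2=q^{-1}q^3=q^2$, and for $\ell_1$ we have the inverse of this. The case $h=0$ is clear.

(iii). This follows from \eqref{eq:an} and (ii), as $p_f$ and $q_f$ are mutually inverse powers of $q$.

(iv). An arrow $\phi\to\chi$ of $\K$ has the form $\lam_\phi k\lam_\chi^{-1}$ with $k\in K$. So every element of $U$ of rank $r-1$ has the form $\lam_\phi w\lam_\chi^{-1}$, where $w$ is a product of elements of $K$ and at least one link. By hypothesis this equals $\lam_\phi zkz\lam_\chi^{-1}$ for some $k\in K$ with label $1$ on strand $r$. By \eqref{eq:move} we may take $\phi$ and $\chi$ to be the first flags of their classes. Then $\phi$, $k$ and $\chi$ are determined by the value.
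\end{proof}

\begin{prop}\label{prop:up}
If $X$ is finite, then there is a complete set of $f+h+\delta+d'$ relations.
\end{prop}

\begin{proof}
Let $a=(1,2,\ldots,r-1)$ and $b=(1,2)$ if $r\geq3$, and let $a=b=e_\br$ otherwise. If $r\geq2$ we include the $d'$ relations
\begin{equation}\label{eq:live}
x^{(1)}z=zx^{(1)}\qquad\text{for $x\in X$.}
\end{equation}
By Lemma \ref{lem:core}(iv), it then suffices to find $f+h+\delta$ relations, including \eqref{eq:core}, which imply that
\begin{equation}\label{eq:goal}
\text{every link equals $z$,\quad $z$ commutes with $\Sy_{r-1}$,\quad and $x^{(r)}z=z=zx^{(r)}$ for $x\in X$.}
\end{equation}
Our construction has three cases. In each we finish by \emph{pairing off} the spare links not yet used, by means of relations $\la\ell,\ell'\ra$; a link left without a partner is paired with $z$. By Lemma \ref{lem:core}(iii), these links all equal $z$ once we know that $q=z$.

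\medskip\noindent{\bf Case 1.} Suppose $d=0$. Take $v_0=\ell_0$ and $v_1=a\ell_1a^{-1}$. After pairing off, there are $f+\max\{h,1\}=f+h+\delta$ relations.

Since $v_0\in\Gamma$, we have $\ell_0=\ell_0z=q^2$, and Lemma \ref{lem:core}(i) gives
\begin{equation}\label{eq:bq}
bqb^{-1}=q^2.
\end{equation}
As $b^2=e_\br$, it follows that $q^3=z$, and so $v_1=p_f^3=z$. Thus $\ell_1=a^{-1}za$. Also $z=\ell_1q^2=q^2\ell_1\preceq\ell_1$, so \eqref{eq:fin} gives $\ell_1=z$. Hence $a$ commutes with $z$, and $q^2=z$, so that $q=z$. This proves \eqref{eq:goal}.

\medskip
The other two cases rely on the following lemma.

\begin{lemma}\label{lem:y}
Let $y,w\in L$ with $y(zwz)y\in\Gamma$. Then $yz=zy\in\Gamma$. If $y=ax^{(r)}$ with $x\in X$, then $z$ commutes with $\Sy_{r-1}$ and with $x^{(r)}$, and $x^{(r)}z\in\Gamma$.
\end{lemma}

\begin{proof}
Put $v=y(zwz)y$. Then $v=zvz=(zyz)(zwz)(zyz)$ is a unit of $zLz$. So $zyz$ is a unit, and then so is $zwz$. Also $v=vz=(yz)(zwz)(zyz)$, and cancelling gives $yz=zyz$. Dually $zy=zyz$.

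Now let $y=ax^{(r)}$, and put $b_i=a^iba^{-i}$. For $i\geq0$ we have $b_iy^i=y^ib$. So $(b_iz)(y^iz)=(y^iz)(bz)\in\Gamma$, and hence $b_iz\in\Gamma$. Dually, $y^ib_{-i}=by^i$ gives $zb_{-i}\in\Gamma$. As $a$ has finite order, we obtain $b_iz=zb_iz=zb_i$ for all $i$. The $b_i$ generate $\Sy_{r-1}$, and $x^{(r)}=a^{-1}y$, so the lemma follows.
\end{proof}

\noindent{\bf Case 2.} Suppose $d\geq2$, or else $d=1$ and $h>0$. Let $t=\max\{d,2\}$, and list the elements $x^{(r)}$ as $x_1,\ldots,x_t$, with $x_1=x_2$ if $d=1$. Put $w_j=x_{j+1}$ for $j<t$, and $w_t=x_{t-1}^4x_1$. Take
\[
v_0=\ell_0,\qquad v_1=ax_1\cdot za^{-2}w_1z\cdot ax_1,\qquad v_j=x_j\cdot zw_jz\cdot x_j\quad(2\leq j\leq t).
\]
To \eqref{eq:core} we add $\la u_j,v_j\ra$ for $2\leq j\leq t$. Here $u_2=\ell_1$, and each later $u_j$ is an unused spare link if there is one, and is $z$ otherwise. This leaves $\max\{0,2h-t\}$ spare links to pair off, so the number of relations is
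\[
f+\max\{t,\ h+\lceil t/2\rceil\}=f+h+\delta.
\]
As before, $\ell_0=q^2$ and \eqref{eq:bq} holds. By Lemma \ref{lem:core}, every $v_j$ and every link is a power of $q$. By Lemma \ref{lem:y}, $z$ commutes with $\Sy_{r-1}$ and with each $x_j$, and $\xi_j=x_jz$ lies in $\Gamma$. So for $1\leq j\leq t$ we have $v_j=x_jw_jx_jz$, which commutes with $b$. On the other hand $bv_jb^{-1}=v_j^2$ by \eqref{eq:bq}, and hence $v_j=z$. In particular $q^{-2}=u_2=v_2=z$, so $q=z$ by \eqref{eq:bq}. For $j<t$, the equation $v_j=z$ says that $\xi_{j+1}=\xi_j^{-2}$. So the $\xi_j$ commute, and
\[
z=v_t=\xi_t^2\xi_{t-1}^4\xi_1=\xi_1.
\]
Thus every $\xi_j$ equals $z$, and \eqref{eq:goal} holds.

\medskip\noindent{\bf Case 3.} Suppose $d=1$ and $h=0$, and write $x_1=x^{(r)}$. We use only the $f+1$ relations \eqref{eq:core}, with
\[
v_0=q_f(bqb^{-1})x_1p_f\qquad\text{and}\qquad v_1=ax_1\cdot za^{-1}qp_f^3a^{-1}z\cdot ax_1.
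\]
By Lemma \ref{lem:y}, $z$ commutes with $\Sy_{r-1}$ and $x_1$. Comparing $v_0$ with Lemma \ref{lem:core}(i) gives $x_1z=z$. Then $p_f^3=v_1=qp_f^3$, so $q=z$, and again \eqref{eq:goal} holds.
\end{proof}

\begin{remark}\label{rem:inf}
The calculation in Case 1 is valid for any $M$. Its relations \eqref{eq:core} alone imply that $q=\ell_0=\ell_1=z$, and that $z$ commutes with $\Sy_{r-1}$. So for any $X$, finite or not, a complete set is given by the relations of Case 1, the relations \eqref{eq:live} if $r\geq2$, and $x^{(r)}z=z=zx^{(r)}$ for $x\in X$.
\end{remark}

When $M$ is a group, invertibility of the labels allows further savings.

\begin{prop}\label{prop:upG}
Suppose $M$ is a group.
\ben
\item If $X$ is finite and $h>3d$, then $\sigma=f+h$.
\item If $M$ is finite and $r=n-1$, then $\sigma=f+\max\{\gen(M^{\rm ab}),\lfloor\gen(K)/2\rfloor\}$.
\een
\end{prop}

\begin{proof}
The lower bounds are Lemma \ref{lem:lin}(ii) and Proposition \ref{prop:low}(ii).

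(i). Start with the $f+h$ relations of Case 1 above, of which $h-1$ come from pairing off. For each $x\in X$, reserve three of these relations $\la\ell,\ell'\ra$, and change them to
\[
\la\ell,\,x^{(r)}\ell'\ra,\qquad\la\ell,\,\ell'x^{(r)}\ra,\qquad\la\ell,\,x^{(1)}\ell'(x^{(1)})^{-1}\ra,
\]
respectively. By Remark \ref{rem:inf} and Lemma \ref{lem:core}, both entries of each relation equal $z$, and $\ell'z=z=z\ell'$. In the first relation, multiplying $x^{(r)}\ell'=z$ on the right by $z$ gives $x^{(r)}z=z$, and then $\ell'=z$. The second is dual. The third gives $z\preceq\ell'=y^{-1}zy$, where $y=x^{(1)}$. Since $X$ generates $M$ as a monoid, $z\preceq y^{-1}zy$ holds for every $y=m^{(1)}$. Applying this to both $y$ and $y^{-1}$ gives $y^{-1}zy=z$. Now Lemma \ref{lem:core}(iv) applies.

(ii). Let $t$ be the stated maximum. Choose generators $b,k_0,k_1,\ldots,k_{2t-1}$ for $K$, and put $z_i=k_izk_i^{-1}$. A finite group $M$ is the normal closure of $\gen(M^{\rm ab})$ elements \cite{Kutzko}, so we may choose $m_1,\ldots,m_t$ that normally generate $M$. Put
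\[
v_0=z_0\cdot q_f(bq^2b^{-1})p_f\cdot z_0\qquad\text{and}\qquad v_j=z_{2j-1}m_j^{(r)}z_{2j-1}\quad(1\leq j\leq t).
\]
We use \eqref{eq:core} and $\la z_{2j-2},v_j\ra$ for $2\leq j\leq t$, which makes $f+t$ relations. As $z\preceq v_0\preceq z_0$, \eqref{eq:fin} gives $z_0=z$. Comparing $v_0$ with Lemma \ref{lem:core}(i) then gives $q=z$. So every link equals $z$, and so does $v_1$. For $j\geq2$, Lemma \ref{lem:core}(iii) gives $z_{2j-2}\preceq z$, whence $z_{2j-2}=z$ and $v_j=z$. For every $j\geq1$ we now have $z=v_j\preceq z_{2j-1}$, so $z_{2j-1}=z$. Thus $z$ commutes with $K$. The morphism $M\to\Gamma:m\mapsto m^{(r)}z$ sends each $m_j$ to $z$, so it is trivial, and Lemma \ref{lem:core}(iv) applies.
\end{proof}

\section{\boldmath The semigroup $M\wr\I(n,r)$}\label{sec:W}

We now combine the results of the last two sections, first for arbitrary monoids and then for groups.

\subsection[Presentation for $M\wr\I(n,r)$]{\boldmath Presentation for $M\wr\I(n,r)$}

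Let $\Sigma$ be the complete set from Proposition \ref{prop:up}, or from Remark \ref{rem:inf} if $X$ is infinite. For finite $d=|X|$, put
\[
\kappa=\begin{cases}d&\text{if $r=1$,}\\ d(d+5)/2&\text{if $r=2$,}\\ 1+d(d+5)/2&\text{if $r=3$,}\\ 1+d(d+7)/2&\text{if $r\geq4$.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $M=\Mpres XR$ be any monoid, and let $1\leq r<n$. Then $M\wr\I(n,r)$ has semigroup presentation $\la Y_\C:Q_\C\cup\Sigma\cup\Omega\ra$. If $X$ and $R$ are finite, this has $N-1+\gamma_r+d$ generators and
\[
\binom{N+1}2+|R|+\kappa+\max\big\{\lceil d/2\rceil,\ d-h,\ 1-h\big\}
\]
relations. If in addition $R$ is balanced and irredundant, then no presentation for $M\wr\I(n,r)$ has fewer generators, and none has fewer relations.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:C} and Theorem \ref{thm:red}. For finite $X$ we have $|\Sigma|+|\Omega|=\binom N2+\delta+d'$. Adding \eqref{eq:Ccount} gives the stated count, since
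\[
\kappa=\gamma_r-1+\gamma_{r-1}d+\tbinom{d'+1}2+d'.
\]
Minimality follows from Theorem \ref{thm:red} and Propositions \ref{prop:C} and \ref{prop:low}(i).
\end{proof}

For distinct $x,y\in X$, the $t$ relations $x^ty=x^iyx^{t-i}$ ($0\leq i<t$) are balanced and irredundant. So the count is sharp for all $n$, $r$, $|R|$ and $d\geq2$, as well as for $d\leq1$ with $R$ empty.

\begin{cor}\label{cor:I}
For $1\leq r<n$ we have
\[
\rel(\I(n,r))=\binom{N+1}2+\begin{cases}\gamma_r-1&\text{if $r\leq n-2$,}\\ \gamma_r&\text{if $r=n-1$.}\end{cases}
\]
Every monoid $M$ satisfies $\rel(M\wr\I(n,r))\geq\rel(\I(n,r))$. If $M$ is finitely presented, then the difference is bounded independently of $n$ and $r$.
\end{cor}

\begin{proof}
The formula is the case $X=R=\varnothing$ of Theorem \ref{thm:main}. The inequality follows from Theorem \ref{thm:red}, as $\tau\geq N-1+\gamma_r$ and $\sigma\geq f+\max\{h,1\}$ by Proposition \ref{prop:C} and Lemma \ref{lem:lin}(ii). The last assertion follows from Theorem \ref{thm:main}.
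\end{proof}

\begin{eg}
For $\I(3,1)$, write $x$, $y$, $w$ for the maps $1\mapsto2$, $2\mapsto3$, $3\mapsto1$. A presentation with the least possible number of relations is given by
\begin{gather*}
xywx=x,\qquad ywxy=y,\qquad wxyw=w,\\
yw\cdot yw=xy\cdot ywx,\qquad wx\cdot wx=y\cdot xy,\qquad ywx\cdot x=w\cdot wxy.
\end{gather*}
The first line defines $\C$. The second is \eqref{eq:core}, with dots marking the breaks.
\end{eg}

\subsection[Presentation for $G\wr\I(n,r)$]{\boldmath Presentation for $G\wr\I(n,r)$}

Now let $M=G$ be a group with a finite monoid presentation $\Mpres XR$. By Proposition \ref{prop:gpd}, $\tau$ is the minimum of $\max\{N-1+k,\,t\}$ over all monoid presentations for the group $G\wr\Sy_r$ with $k\geq1$ generators and $t$ relations.

\begin{theorem}\label{thm:group}
Let $G$ be as above, and let $1\leq r<n$.
\ben
\item If $G$ is finite, then with $r=n-1$ we have
\[
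\rel(G\wr\Sing(\I_n))=\tau+\binom n2+\max\Big\{\gen(G^{\rm ab}),\ \big\lfloor\tfrac12\gen\big(G\times(G\wr\Sy_{n-2})\big)\big\rfloor\Big\}.
\]
\item If $n\geq d(d+5)+2|R|+7$, then
\[
\tau=\gen(G\wr\I(n,r))=N-1+\gen(G\wr\Sy_r).
\]
If in addition $r\leq n-2$, then
\[
\rel(G\wr\I(n,r))=\binom{N+1}2+\gen(G\wr\Sy_r)-1.
\]
\een
\end{theorem}

\begin{proof}
Part (i) combines Theorem \ref{thm:red} with Proposition \ref{prop:upG}(ii).

For (ii), replace $\la Y_\G:Q_\G\ra$ by the presentation \eqref{eq:Moore} in the definition of $\la Y_\C:Q_\C\ra$. The first paragraph of the proof of Proposition \ref{prop:C} shows that the result is a monoid presentation for $H$. Its number of relations is at most
\[
3+\tfrac{n-1}2+2d+\tbinom{d+1}2+|R|\ \leq\ n-1\ \leq\ N-1.
\]
Changing by Tietze transformations to a generating set of size $k=\gen(H)$ adds at most $k$ relations (see for example \cite[Section 2]{AMW}). So Proposition \ref{prop:gpd} and Theorem \ref{thm:red} give the first formula. If $r\leq n-2$, then $h\geq n-2>3d$, and the second formula follows from Proposition \ref{prop:upG}(i) and Theorem \ref{thm:red}.
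\end{proof}

\begin{eg}
Let $G=C_m$ be a finite cyclic group, so that we may take $d=|R|=1$. For $r\geq3$ we have $\gen(C_m\wr\Sy_r)=2$. Indeed, this group is generated by $(1,2)$ and the cycle $(1,2,\ldots,r)$ with a generator of $C_m$ on the strand $r\to1$. Hence
\[
\rel(C_m\wr\Sing(\I_n))=\tbinom{n+1}2+2=\rel(\Sing(\I_n))\qquad\text{for all $m\geq1$ and $n\geq15$.}
\]
\end{eg}

\begin{remark}
For a general finitely presented monoid $M$, we have determined $\rel(M\wr\I(n,r))$ only up to an additive constant depending on $M$. This gap cannot be closed by any formula computable from $\Mpres XR$, even for fixed $n$ and $r$. To see this, let $P$ be a finitely presented group, and let $G$ be the free product of $4r$ copies of $P$. If $P$ is trivial, then $\rel(G\wr\I(n,r))\leq\binom{N+1}2+2$. Otherwise $G$ needs at least $4r$ generators by Grushko's theorem. As $G$ is a quotient of the subgroup $K$ of index $r$ in $H$, Schreier's bound gives $\gen(H)\geq4$, and so $\rel(G\wr\I(n,r))\geq\binom{N+1}2+3$. But triviality of $P$ is undecidable, by the Adian--Rabin theorem. See \cite{LS} for these classical results.
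\end{remark}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AMW} T.~Aird, J.~D. Mitchell and M.~T. Whyte. Short presentations for transformation monoids. Preprint, arXiv:2406.19294.

\bibitem{CMR} C.~M. Campbell, J.~D. Mitchell and N.~Ru\v skuc. On defining groups efficiently without using inverses. \emph{Math. Proc. Cambridge Philos. Soc.}, 133:31--36, 2002.

\bibitem{CRRT} C.~M. Campbell, E.~F. Robertson, N.~Ru\v skuc and R.~M. Thomas. Semigroup and group presentations. \emph{Bull. London Math. Soc.}, 27:46--50, 1995.

\bibitem{CDEGZ} S.~Carson, I.~Dolinka, J.~East, V.~Gould and R.~Zenab. Product decompositions of semigroups induced by action pairs. \emph{Dissertationes Math.}, 587:1--180, 2023.

\bibitem{CE} C.~Clark and J.~East. Presentations for wreath products involving symmetric inverse monoids and categories. arXiv:2204.06992, 2022.

\bibitem{East2006} J.~East. A presentation of the singular part of the symmetric inverse monoid. \emph{Comm. Algebra}, 34:1671--1689, 2006.

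\bibitem{East2015} J.~East. A symmetrical presentation for the singular part of the symmetric inverse monoid. \emph{Algebra Universalis}, 74:207--228, 2015.

\bibitem{FADEG} Y.-Y. Feng, A.~Al-Aadhami, I.~Dolinka, J.~East and V.~Gould. Presentations for singular wreath products. \emph{J. Pure Appl. Algebra}, 223:5106--5146, 2019.

\bibitem{Garba} G.~U. Garba. On the nilpotent ranks of certain semigroups of transformations. \emph{Glasgow Math. J.}, 36:1--9, 1994.

\bibitem{GH} G.~M.~S. Gomes and J.~M. Howie. On the ranks of certain finite semigroups of transformations. \emph{Math. Proc. Cambridge Philos. Soc.}, 101:395--403, 1987.

\bibitem{Kutzko} P.~Kutzko. On groups of finite weight. \emph{Proc. Amer. Math. Soc.}, 55:279--280, 1976.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial group theory}. Springer, 1977.

\bibitem{Moore} E.~H. Moore. Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters. \emph{Proc. London Math. Soc.}, 28:357--366, 1897.

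\bibitem{RY} N.~Ru\v skuc and Z.~Yayi. Relational depth of transformation semigroups and their ideals. Preprint, arXiv:2604.02495, 2026.

\end{thebibliography}

\end{document}
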